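# Gaussian bounds for hypergeometric tail probabilities and a proof of Harremoës' conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract**—We prove that the Gaussian approximation given by the signed log-likelihood ratio of a $2\times2$ contingency table always lies between the two hypergeometric probabilities $P(X<k)$ and $P(X\le k)$. This was conjectured by Harremoës in 2014. The result yields closed-form upper and lower bounds, valid for all parameters, whose arguments differ by one unit, and neither argument can be shifted inward by a fixed amount. The proof represents the tail probability by four chi-square variables and compares it with a simpler probability by adding independent nonnegative increments. An exact formula for the error of the Gaussian approximation completes the argument. The same formula gives two-sided bounds for central and non-central Gaussian quadratic forms, including weighted Dirichlet sums and the generalized Marcum $Q$-function.

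## I. INTRODUCTION

The hypergeometric distribution describes sampling without replacement. Its tails are the $p$-values of Fisher's exact test, and they govern the empirical mutual information of two binary sequences of fixed types. For integers $0<n,M<N$, it is defined by

$$P(X=k)=\binom Mk\binom{N-M}{n-k}\Big/\binom Nn,\qquad k_0\le k\le k_1,$$

where $k_0=\max\{0,n+M-N\}$ and $k_1=\min\{n,M\}$. A value $k$ corresponds to the table with rows $(a,b)$ and $(c,d)$, where

$$a=k,\quad b=n-k,\quad c=M-k,\quad d=N-n-M+k. \tag{1}$$

Let $\hat a=(a+b)(a+c)/N$, and similarly $\hat b,\hat c,\hat d$, be the expected entries under independence. The signed log-likelihood ratio of the table is

$$G=\operatorname{sgn}(ad-bc)\sqrt{2I},\qquad I=a\log\frac a{\hat a}+b\log\frac b{\hat b}+c\log\frac c{\hat c}+d\log\frac d{\hat d}. \tag{2}$$

Thus $I/N$ is the mutual information of the table. Through (1), $G=G(k)$ is a continuous, strictly increasing function of the real variable $k\in[k_0,k_1]$.

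Hypergeometric tails have no simple closed form. The exponential inequalities of Hoeffding [1] and Serfling [2] bound them from one side only and miss the Gaussian prefactor. Saddlepoint approximations [3], [4] are very accurate, but they are not bounds.

More is known for the binomial law. Building on Alfers and Dinges [5], Zubkov and Serov [6] proved that the Gaussian distribution function, evaluated at the signed log-likelihood ratio, lies between two consecutive values of the binomial distribution function. Harremoës and Tusnády [7] and Harremoës [8] obtained related inequalities for the Poisson, gamma and negative binomial laws. In [9], Harremoës conjectured, with numerical support, that the hypergeometric law satisfies

$$P(X<k)\le\Phi(G(k))\le P(X\le k) \tag{3}$$

at every point of its support. We know of no earlier proof of (3). The binomial argument differentiates with respect to the success probability, and the hypergeometric law has no such continuous parameter.

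In this paper we prove (3). Our starting point is the method of Sun, Baricz and Zhou [10, Secs. II and III] for the Marcum $Q$-function: express the function as a chi-square tail probability, and compare different orders by adding an independent nonnegative variable. We apply it to logarithms of chi-square variables, and compare the orders $\nu$ and $\nu+1$ with a law lying between them.

The second ingredient is an exact error formula. It uses the change of variable of Lugannani and Rice [3], and a half-plane condition familiar from Lévy processes with completely monotone jumps [11].

The paper is organized as follows. Section II gives the chi-square interpretation of the hypergeometric tail. Section III contains the monotonicity results, and Section IV the error formula. The bounds and their tightness are treated in Section V, and applications in Section VI. Section VII concludes the paper. The longer proofs are in the appendices.

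We use the following notation. The standard Gaussian distribution function is $\Phi$, the open upper half-plane is $\mathbb H$, and $0\log0=0$. Complex logarithms and roots take their principal values. A gamma variable with shape $\nu$ and unit scale is denoted by $T_\nu$, so that $2T_\nu\sim\chi^2_{2\nu}$. Random variables appearing in one expression are independent, even when their indices coincide.

## II. PROBABILISTIC INTERPRETATION OF THE HYPERGEOMETRIC TAIL

The following representation is classical; see Altham [12].

**Lemma 1.** *If the entries in (1) are nonnegative integers and $a,d\ge1$, then*

$$P(X<k)=P(T_aT_d>T_{b+1}T_{c+1}). \tag{4}$$

*Proof:* Draw two independent uniform samples on $[0,1]$, of sizes $a+b$ and $c+d$. The number of points of the first sample among the $a+c$ smallest points of the pooled sample has the law of $X$. This number is less than $a$ exactly when the $a$th smallest point of the first sample exceeds the $(c+1)$th smallest point of the second. These two points are distributed as $T_a/(T_a+T_{b+1})$ and $T_{c+1}/(T_{c+1}+T_d)$, which gives (4). ∎

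We next introduce a law whose cumulant generating function matches the terms of (2). For $\nu>0$, put

$$\ell_\nu(s)=(\nu+s)\log(\nu+s)-\nu\log\nu-s.$$

Since $\ell_\nu(0)=0$, $\ell_\nu'(0)=\log\nu$ and $\ell_\nu''(s)=1/(\nu+s)$, we have

$$\ell_\nu(s)=s\log\nu+\int_0^\infty(e^{-st}-1+st)\frac{e^{-\nu t}}{t^2}\,dt,\qquad \operatorname{Re}s>-\nu.$$

By the Lévy–Khintchine formula, there is a random variable $\Lambda_\nu$ with $Ee^{s\Lambda_\nu}=e^{\ell_\nu(s)}$. It is an exponentially tilted stable variable of index one.

For real $a,b,c,d>0$, define

$$Y_0=\Lambda_a+\Lambda_d-\Lambda_b-\Lambda_c.$$

Its cumulant generating function and the derivative of that function are

$$K_0(s)=\ell_a(s)+\ell_d(s)+\ell_b(-s)+\ell_c(-s),$$

$$K_0'(s)=\log(a+s)+\log(d+s)-\log(b-s)-\log(c-s). \tag{5}$$

With $N=a+b+c+d$, the derivative vanishes at $\hat s=(bc-ad)/N$, and

$$(a+\hat s,\ b-\hat s,\ c-\hat s,\ d+\hat s)=(\hat a,\hat b,\hat c,\hat d).$$

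Using $\hat a\hat d=\hat b\hat c$, we obtain

$$K_0(\hat s)=-I,\qquad EY_0=K_0'(0)=\log\frac{ad}{bc}. \tag{6}$$

## III. MONOTONICITY UNDER INDEPENDENT INCREMENTS

The principle we take from [10] is that $P(Y+V>0)\ge P(Y>0)$ whenever $V\ge0$. For exponential increments we need the exact size of the change. For a random variable $Y$ and real $r\ne0$, let

$$m(r)=E\big[|Y|e^{rY};\ rY<0\big]\ge0.$$

**Lemma 2.** *Let $Y$ have no atoms, let $\beta>0$ be a constant, and let $\omega>0$ be random and independent of $Y$ and $T_1$. Then*

$$P(Y+T_1/\beta>0)=P(Y>0)+\int_\beta^\infty m(r)\,dr, \tag{7}$$

$$P(Y-T_1/\omega>0)=P(Y>0)-\int_0^\infty P(\omega\le x)\,m(-x)\,dx. \tag{8}$$

*Proof:* By Tonelli's theorem, the two integrals equal $E[e^{\beta Y};Y<0]$ and $E[e^{-\omega Y};Y>0]$. These are $P(-T_1/\beta<Y<0)$ and $P(0<Y<T_1/\omega)$, respectively. ∎

The next lemma places $\Lambda_\nu$ between the orders $\nu$ and $\nu+1$.

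**Lemma 3.** *For each $\nu>0$ there are nonnegative random variables $U_\nu$ and $V_\nu$ such that, in distribution,*

(a) $\log T_\nu=\Lambda_\nu-T_{1/2}/\nu-U_\nu$;

(b) $\Lambda_\nu=\log T_{\nu+1}-V_\nu$.

*Proof:* Binet's formula [13, §12.31] states that, for $z>0$,

$$\log\Gamma(z)=\Big(z-\frac12\Big)\log z-z+\frac12\log2\pi+\int_0^\infty e^{-zt}\kappa(t)\frac{dt}t,$$

where $\kappa(t)=\frac12\coth(t/2)-1/t$ lies in $(0,\frac12)$. Hence, for $s>-\nu$,

$$\log ET_\nu^s=\ell_\nu(s)-\frac12\log\Big(1+\frac s\nu\Big)-\int_0^\infty(1-e^{-st})e^{-\nu t}\kappa(t)\frac{dt}t.$$

This proves (a), with $U_\nu$ the nonnegative infinitely divisible variable with no drift and Lévy density $e^{-\nu t}\kappa(t)/t$.

Passing from $T_\nu$ to $T_{\nu+1}$ adds $\log(1+s/\nu)=\int_0^\infty(1-e^{-st})e^{-\nu t}\,dt/t$. Therefore

$$\log ET_{\nu+1}^s=\ell_\nu(s)+\int_0^\infty(1-e^{-st})e^{-\nu t}\Big(\frac12-\kappa(t)\Big)\frac{dt}t.$$

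This proves (b), with $V_\nu$ defined in the same way from the Lévy density $e^{-\nu t}(\frac12-\kappa(t))/t$. ∎

**Theorem 1.** *Let $a,b,c,d>0$. Let $B$ have the beta distribution with parameters $(\frac12,\frac12)$, and define $\omega$ by $1/\omega=B/a+(1-B)/d$. Then*

$$P(T_aT_d>T_{b+1}T_{c+1})\le P(Y_0-T_1/\omega>0). \tag{9}$$

*Proof:* Let $Y=\log T_a+\log T_d-\log T_{b+1}-\log T_{c+1}$. By Lemma 3, $Y+V_b+V_c$ has the law of $Y_0-S-U_a-U_d$, where $S=T_{1/2}/a+T_{1/2}/d$. Applying the monotonicity principle twice gives

$$P(Y>0)\le P(Y_0-S-U_a-U_d>0)\le P(Y_0-S>0).$$

A pair of independent copies of $T_{1/2}$ has the law of $(BT_1,(1-B)T_1)$, with the same $B$ and $T_1$ in both coordinates. Thus $S$ has the law of $T_1/\omega$. ∎

*Remark 1:* The increment $S$ is kept on purpose. It will compensate for the negative skewness of $\Lambda_a$ and $\Lambda_d$.

## IV. THE ERROR OF THE GAUSSIAN APPROXIMATION

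**Definition 1.** *Let $0<\alpha,\beta\le\infty$ and $\mathcal D=(\mathbb C\setminus\mathbb R)\cup(-\alpha,\beta)$. A random variable $Y$ is admissible on $(-\alpha,\beta)$ if the following conditions hold.*

(A1) *For $-\alpha<\operatorname{Re}s<\beta$ we have $Ee^{sY}=e^{K(s)}$, where $K$ is analytic on $\mathcal D$ and real on $(-\alpha,\beta)$.*

(A2) *The derivative $K'$ has a zero $\hat s\in(-\alpha,\beta)$, and $(K(s)-K(\hat s))/(s-\hat s)\in\mathbb H$ for all $s\in\mathbb H$.*

(A3) *For some $\sigma\in(0,\beta)$, the function $e^{K}$ is integrable on the line $\operatorname{Re}s=\sigma$.*

By (A3), $Y$ has a density, so $K''>0$ on $(-\alpha,\beta)$. Put

$$g=\operatorname{sgn}(EY)\sqrt{-2K(\hat s)},\qquad \Psi(s)=K(s)-K(\hat s).$$

The function $\Psi(s)/(s-\hat s)^2$ is positive on $(-\alpha,\beta)$. On $\mathbb H$ it is a quotient of two points of $\mathbb H$, so it avoids $(-\infty,0]$. Hence

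$$\zeta(s)=(s-\hat s)\sqrt{\frac{2\Psi(s)}{(s-\hat s)^2}},\qquad w(s)=\zeta(s)-g$$

are analytic on $\mathcal D$.

For $s\in\mathbb H$, the argument of $\zeta(s)$ is the mean of the arguments of $s-\hat s$ and $\Psi(s)/(s-\hat s)$. Thus $\zeta$ and $w$ map $\mathbb H$ into $\mathbb H$. On $(-\alpha,\beta)$ they are real with positive derivative. Since $\hat s$ and $EY=K'(0)$ have opposite signs, we have $w(0)=0$. Finally,

$$\zeta^2=2\Psi,\qquad 2K=w(w+2g). \tag{10}$$

By Fatou's theorem, the boundary angles

$$\theta(r)=\arg w(r+i0),\qquad \eta(x)=\pi-\theta(-x)$$

exist almost everywhere, and they lie in $[0,\pi]$.

**Theorem 2.** *If $Y$ is admissible on $(-\alpha,\beta)$, then*

$$\Phi(g)=P(Y>0)+\frac1\pi\int_\beta^\infty\theta(r)\,m(r)\,dr-\frac1\pi\int_\alpha^\infty\eta(x)\,m(-x)\,dx. \tag{11}$$

*An integral whose lower limit is infinite is zero.*

Appendix A contains the proof. Comparison with Lemma 2 shows that each integral in (11) is at most the effect of one exponential increment.

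## V. THE BOUNDS AND THEIR TIGHTNESS

### A. Gaussian quadratic forms

Let $\chi^2_{2\nu,2\delta}$ denote a chi-square variable with $2\nu$ degrees of freedom and non-centrality $2\delta$. Consider

$$Y=\frac12\sum_{j=1}^J\lambda_j\chi^2_{2\nu_j,2\delta_j}-t,$$

where $\nu_j>0$, $\delta_j\ge0$, $t\in\mathbb R$, and the real numbers $\lambda_j$ are not all zero. Put $\lambda_\pm=\max\{0,\pm\lambda_1,\dots,\pm\lambda_J\}$. On $(-1/\lambda_-,1/\lambda_+)$ the cumulant generating function is

$$K(s)=\sum_j\Big[-\nu_j\log(1-\lambda_js)+\frac{\delta_j\lambda_js}{1-\lambda_js}\Big]-ts.$$

**Theorem 3.** *Let $g=\operatorname{sgn}(EY)\sqrt{-2\inf K}\in[-\infty,\infty]$, with the infimum taken over that interval. Then*

$$P(Y-\lambda_-T_1>0)\le\Phi(g)\le P(Y+\lambda_+T_1>0). \tag{12}$$

*Proof:* Add to $Y$ an independent centered Gaussian variable of variance $\varepsilon>0$. The new cumulant generating function $K(s)+\varepsilon s^2/2$ satisfies (A1) and (A3). It tends to infinity at both ends of the interval, so it has a critical point $\hat s$.

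To check (A2), fix $s\in\mathbb H$ and $\lambda\ne0$ among the $\lambda_j$, and consider the divided differences between $\hat s$ and $s$.

- For $-\log(1-\lambda s)$ it is the average of $\lambda/(1-\lambda z)$ over the segment from $\hat s$ to $s$.
- For $\lambda s/(1-\lambda s)$ it is $\lambda/[(1-\lambda s)(1-\lambda\hat s)]$.
- For $\varepsilon s^2/2$ it is $\varepsilon(s+\hat s)/2$.

All three lie in $\mathbb H$, and the linear term contributes a real constant. Thus the perturbed variable is admissible.

For this variable, (12) follows from (11), the bounds $0\le\theta,\eta\le\pi$, and Lemma 2. As $\varepsilon\downarrow0$, the mean is unchanged and the infimum decreases to $\inf K$. The two probabilities converge because $Y$ has no atoms. ∎

### B. The hypergeometric distribution

Let $0<a\le d$ and $b,c>0$. We first check that $Y_0$ is admissible on $(-a,\min\{b,c\})$.

Condition (A1) is clear. By (5), $K_0'$ maps $\mathbb H$ into $\mathbb H$, and averaging over a segment gives (A2). Also,

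$$\frac{\partial}{\partial y}\operatorname{Re}K_0(\sigma+iy)=-\operatorname{Im}K_0'(\sigma+iy)\to-2\pi\qquad(y\to\infty),$$

which gives (A3). By (6), the number $g$ attached to $Y_0$ is exactly $G$.

The trivial bound $\eta\le\pi$ would require an exponential increment of rate $a$, which is more than Theorem 1 provides. The following estimate closes this gap.

**Lemma 4.** *For the variable $Y_0$ and $a<x<d$, we have*

$$\eta(x)\le2\arctan\sqrt{x/a-1}.$$

Appendix B contains the proof. We can now prove the main result.

**Theorem 4.**

(a) *For all real $a,d>0$ and $b,c\ge0$, with $G$ given by (2),*
$$P(T_aT_d>T_{b+1}T_{c+1})\le\Phi(G).$$

(b) *For all integers $0<n,M<N$ and $k_0\le k\le k_1$,*
$$P(X<k)\le\Phi(G(k))\le P(X\le k).$$

*Proof:* (a) Both sides are continuous in $(b,c)$ and symmetric in $a$ and $d$. We may therefore assume that $b,c>0$ and $a\le d$.

The variable $\omega$ of Theorem 1 satisfies $a\le\omega\le d$ and $\omega\le a/B$. For $a<x<d$, the arcsine law and Lemma 4 give

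$$P(\omega\le x)\ge P(B\ge a/x)=\frac2\pi\arctan\sqrt{x/a-1}\ge\frac{\eta(x)}\pi.$$

For $x\ge d$ we have $P(\omega\le x)=1\ge\eta(x)/\pi$.

Now apply (11) to $Y_0$, discard the nonnegative first integral, and use (8):

$$\Phi(G)\ge P(Y_0>0)-\int_0^\infty P(\omega\le x)\,m(-x)\,dx=P(Y_0-T_1/\omega>0).$$

Theorem 1 completes the proof of (a).

(b) If $a=0$ or $d=0$, then $k=k_0$ and $P(X<k)=0$. Otherwise the left inequality follows from Lemma 1 and part (a).

Exchanging the two columns of the table replaces $X$ by $n-X$, $k$ by $n-k$, and $G$ by $-G$. The left inequality then reads $P(X>k)\le\Phi(-G(k))$, which is the right inequality. ∎

**Corollary 1.** *For integers $k_0\le k<k_1$,*

$$\Phi(G(k))\le P(X\le k)\le\Phi(G(k+1)). \tag{13}$$

### C. The tightness of the bounds

By Theorem 4, the two bounds in (13) differ by at most $P(X=k)+P(X=k+1)$.

The argument $k+1$ in (13) cannot be replaced by $k+1-\delta$ for any fixed $\delta\in(0,1)$. To see this, take $n=M=1$ and $k=0$. The table at the point $1-\delta$ has entries $1-\delta,\delta,\delta,N-1-\delta$, so $I=(1-\delta)\log N+O(1)$. Hence

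$$1-\Phi(G(1-\delta))=N^{-1+\delta+o(1)}.$$

For large $N$ this exceeds $P(X>0)=1/N$. Exchanging the columns shows that the argument $k$ in the lower bound cannot be replaced by $k+\delta$ either.

The following rounded values illustrate Theorem 4 for $N=20$ and $n=M=10$.

| $k$ | $P(X>k)$ | $1-\Phi(G(k))$ | $P(X\ge k)$ |
|---|---|---|---|
| 6 | 0.089 | 0.18 | 0.33 |
| 7 | 0.012 | 0.035 | 0.089 |
| 8 | 0.00055 | 0.0027 | 0.012 |
| 9 | 0.0000054 | 0.000062 | 0.00055 |

## VI. APPLICATIONS

*Tests of independence.* The one-sided likelihood ratio $p$-value $1-\Phi(G(k))$ lies between $P(X>k)$ and Fisher's exact $p$-value $P(X\ge k)$. It therefore differs from the mid-$p$ value by at most half the probability of the observed table, for every sample size. Moreover, for $k>k_0$, the number $1-\Phi(G(k-1))$ is a closed-form upper bound on Fisher's $p$-value.

*Quantile coupling.* Let $Z$ be standard Gaussian. Put $\xi=G^{-1}(Z)$, with $\xi=k_0$ when $Z<G(k_0)$ and $\xi=k_1$ when $Z>G(k_1)$. Realize $X$ as the quantile of its distribution at level $\Phi(Z)$. Theorem 4(b) then gives $\lfloor\xi\rfloor\le X\le\lceil\xi\rceil$ almost surely.

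*Weighted Dirichlet sums.* Let $f_1<\dots<f_J$ and $f_1<\mu<f_J$. For $W$ with the Dirichlet distribution of parameters $\boldsymbol\nu=(\nu_1,\dots,\nu_J)$, write $D(\boldsymbol\nu)=P(\sum_j f_jW_j>\mu)$. This equals $P(\sum_j(f_j-\mu)T_{\nu_j}>0)$. Put

$$g=\operatorname{sgn}\Big(\sum_j\nu_j(f_j-\mu)\Big)\Big(2\max_s\sum_j\nu_j\log\big(1-s(f_j-\mu)\big)\Big)^{1/2}.$$

Theorem 3 and the reproductive property of the gamma laws give

$$D(\nu_1+1,\nu_2,\dots,\nu_J)\le\Phi(g)\le D(\nu_1,\dots,\nu_{J-1},\nu_J+1).$$

For $J=2$ this recovers the inequality of [5], [6]. For general $J$, Belomestny et al. [14] obtained Gaussian bounds with factors $1\pm\varepsilon$, under lower bounds on the parameters. No such factors or restrictions are needed here.

*The generalized Marcum $Q$-function.* For $u\ge0$ and $\nu,v>0$, we have $Q_\nu(u,v)=P(\chi^2_{2\nu,u^2}>v^2)$. With $R=\sqrt{\nu^2+u^2v^2}$, Theorem 3 gives

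$$Q_\nu(u,v)\le\Phi(g)\le Q_{\nu+1}(u,v),$$

where

$$g=\operatorname{sgn}(u^2+2\nu-v^2)\Big(u^2+v^2-2R-2\nu\log\frac{v^2}{\nu+R}\Big)^{1/2}.$$

These bounds hold for every real order and require one evaluation of $\Phi$. They complement the bounds of [10], which use finite sums at half-integer orders and, unlike ours, have vanishing relative error as $v\to\infty$.

## VIII. CONCLUSION

We have proved Harremoës' conjecture for all hypergeometric distributions, together with an extension to real table entries, and shown that the unit shift in the bounds is optimal. Independent increments reduce the problem to a law whose exponent is the mutual information of the table. The Gaussian error for that law is then an integral of an angle against a nonnegative weight. The same error formula bounds the distribution of every non-central Gaussian quadratic form. Tables with more than one degree of freedom are not covered by these arguments.

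## APPENDIX A
### PROOF OF THEOREM 2

For a function $F$ that is bounded and continuous on the line $\operatorname{Re}s=\sigma$, define

$$\mathcal J(F)=\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}e^{K(s)}F(s)\,ds.$$

By (A3) and Fourier inversion, $Y$ has the density $p(y)=\mathcal J(e^{-sy})$. Integrating over $y>0$ gives

$$\mathcal J(1/s)=P(Y>0). \tag{14}$$

For $r>\sigma$, we have $(r-s)^{-2}=\int_0^\infty ye^{-ry}e^{sy}\,dy$ on the line. For $r<0$, we have $(r-s)^{-2}=\int_0^\infty ye^{ry}e^{-sy}\,dy$. In both cases Fubini's theorem gives

$$\mathcal J\big((r-s)^{-2}\big)=m(r). \tag{15}$$

The function $w(s)/s$ is positive on $(-\alpha,\beta)$. On $\mathbb H$ it is a quotient of two points of $\mathbb H$. Therefore $f(s)=\log(w(s)/s)$ is analytic on $\mathcal D$, and $\operatorname{Im}f$ is a bounded harmonic function on $\mathbb H$. Its boundary function $\varphi$ is given almost everywhere by

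$$\varphi(r)=\begin{cases}\theta(r),&r>\beta,\\ 0,&-\alpha<r<\beta,\\ -\eta(-r),&r<-\alpha.\end{cases}$$

A bounded harmonic function on $\mathbb H$ is the Poisson integral of its boundary function [15, Ch. I]. Differentiating this representation, and extending to $\mathcal D$ by analyticity, we get

$$\frac{w'(s)}{w(s)}-\frac1s=f'(s)=\frac1\pi\int_{\mathbb R}\frac{\varphi(r)}{(r-s)^2}\,dr.$$

On the line $\operatorname{Re}s=\sigma$, the integrand is dominated by the integrable function $|\varphi(r)|/(r-\sigma)^2$. Hence (14) and (15) show that $\mathcal J(w'/w)$ equals the right side of (11).

It remains to show that $\mathcal J(w'/w)=\Phi(g)$. By (10), the integral over $|\operatorname{Im}s|\le\tau$ equals

$$\frac1{2\pi i}\int e^{z^2/2+gz}\frac{dz}z, \tag{16}$$

taken along the path $z=w(\sigma+iy)$, $|y|\le\tau$. This path meets the real axis only at $w(\sigma)>0$, so it lies in $\mathbb C\setminus(-\infty,0]$. By Cauchy's theorem, we may replace it by a segment of the line $\operatorname{Re}z=w(\sigma)$ together with two horizontal segments leading to its endpoints.

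Write $\zeta(\sigma+i\tau)=p_\tau+iq_\tau$, where $q_\tau>0$. By the Riemann–Lebesgue lemma,

$$p_\tau^2-q_\tau^2=2\operatorname{Re}\Psi(\sigma+i\tau)\to-\infty.$$

Thus $q_\tau\to\infty$, and $|p_\tau|<q_\tau$ for large $\tau$. Each horizontal segment then has length at most $q_\tau+|\zeta(\sigma)|$. On it, $|z|\ge q_\tau$ and

$$\operatorname{Re}(z^2/2+gz)\le\tfrac12\big(\max\{p_\tau^2,\zeta(\sigma)^2\}-q_\tau^2\big)\to-\infty.$$

The horizontal segments therefore contribute nothing in the limit, and (16) tends to the integral over the whole line $\operatorname{Re}z=w(\sigma)$. By (14), applied to a Gaussian variable with mean $g$ and variance one, that integral equals $\Phi(g)$. ∎

## APPENDIX B
### PROOF OF LEMMA 4

Put $\rho=x/a-1>0$ and $L=K_0-\ell_a$. The function $L$ is real and convex on $(-d,\min\{b,c\})$, and $L(0)=0$. Below, $K_0$, $\Psi$, $\zeta$ and $w$ without an argument denote their limits at $-x$ from $\mathbb H$. Directly from the definition,

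$$\ell_a(-x+i0)=-\rho a\log(\rho a)-a\log a+x-i\pi\rho a. \tag{17}$$

Hence $\operatorname{Im}K_0=\operatorname{Im}\Psi=-\pi\rho a<0$. Since $\zeta^2=2\Psi$ and $\operatorname{Im}\zeta\ge0$, we can write

$$\zeta=\sqrt2\,(-p+iq),\qquad p,q>0,\qquad pq=\frac{\pi\rho a}2,\qquad p^2-q^2=\operatorname{Re}\Psi. \tag{18}$$

We write $\eta=\eta(x)$ and distinguish two cases.

*Case 1: $G\le0$.* Here $K_0'(0)\le0$, so $L'(0)\le-\log a$. Convexity gives $L(-x)\ge-xL'(0)\ge x\log a$. Together with (17), this yields

$$\operatorname{Re}K_0\ge a(1+\rho-\rho\log\rho).$$

Both factors in $2K_0=w(w+2G)$ lie in $\mathbb H$. Let their arguments be $\pi-\eta$ and $\pi-\eta'$. Then $K_0$ has argument $-(\eta+\eta')$ modulo $2\pi$. Since $\operatorname{Im}K_0<0$, it follows that $0<\eta+\eta'<\pi$.

Put $t=\sqrt\rho$. Using $2\log t\le t$, we get

$$\cot(\eta+\eta')=\frac{\operatorname{Re}K_0}{\pi\rho a}\ge\frac{1+t^2-t^3}{\pi t^2}\ge\frac{1-t^2}{2t}=\cot(2\arctan t).$$

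The last inequality is equivalent to $1+t^2-\frac\pi2t+(\frac\pi2-1)t^3\ge0$, which holds because $1+t^2\ge2t$. The cotangent decreases on $(0,\pi)$, so $\eta<\eta+\eta'\le2\arctan\sqrt\rho$.

*Case 2: $G>0$.* Now $w=\sqrt2\,(-p-\sqrt I+iq)$, so

$$0<\eta<\frac\pi2,\qquad \tan\eta=\frac q{p+\sqrt I}.$$

This settles the case $\rho\ge1$. Assume from now on that $\rho<1$.

Since $K_0'(\hat s)=0$, we have $L'(\hat s)=-\log\hat a$. Bounding $L$ from below by its tangent at $\hat s$ gives, for $-d<s\le0$,

$$\operatorname{Re}\Psi(s+i0)\ge(a+s)\log\frac{|a+s|}{\hat a}-(a+s)+\hat a. \tag{19}$$

At $s=0$, this reads

$$I\ge a\log(a/\hat a)-a+\hat a. \tag{20}$$

The function $y\mapsto a\log(a/y)-a+2y$ is smallest at $y=a/2$. Hence (20) implies

$$I+\hat a\ge a\log2. \tag{21}$$

At $s=-x$, inequalities (19) and (20) give

$$p^2-q^2\ge-\rho a\log\rho-\rho\big[a\log(a/\hat a)-a\big]+\hat a\ge\hat a-\rho I. \tag{22}$$

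If $q\le p$, then $q^2\le pq$. If $q>p$, then (22) gives $q^2\le p^2+\rho I\le pq+\rho I$. In either case, (18) and (21) yield

$$q^2\le\rho\Big(\frac{\pi a}2+I\Big)\le\rho\Big(\frac\pi{2\log2}+1\Big)(I+\hat a)\le4\rho(I+\hat a).$$

On the other hand, (22) gives

$$(p+\sqrt I)^2\ge p^2+I\ge\hat a+(1-\rho)I\ge(1-\rho)^2(I+\hat a).$$

Therefore $\tan\eta\le2\sqrt\rho/(1-\rho)=\tan(2\arctan\sqrt\rho)$. Both angles lie in $(0,\pi/2)$, so the lemma follows. ∎
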